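\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\snorm}[1]{\llbracket #1\rrbracket}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
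\numberwithin{equation}{section}

\title{\bf Analytic local well-posedness for the three-dimensional Triple Deck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unsteady Triple Deck system in three dimensions is the classical model for the nonlinear evolution of oblique Tollmien--Schlichting waves. As in the plane, its pressure costs two tangential derivatives. The pressure also drives a cross-flow which decays only like $1/y$, and which resonates with the displacement at a height comparable to the frequency. We prove that the system is nevertheless locally well-posed on $\TT^2\times\RR_+$, at every subsonic Mach number, for tangentially analytic data of any size that carry this algebraic tail. The proof extends the Prandtl--Benjamin-Ono splitting of Iyer and Vicol by means of a frequency-dependent normal coordinate and an averaging lemma.
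\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A laminar boundary layer responds to a short disturbance by displacing the outer flow, and the pressure induced by this displacement acts back on the layer. The Triple Deck is the asymptotic model of this feedback at high Reynolds number. The disturbances which lead to transition are three-dimensional, but to our knowledge the Cauchy problem for the model has been studied rigorously only for planar flows. In this paper we solve it, locally in time, in three dimensions.

\subsection{Historical overview}

In Prandtl's theory the pressure is prescribed. The planar Prandtl equations are locally well-posed for monotone data \cite{OS}, for analytic data \cite{SC}, and for Gevrey-$2$ data without structural assumptions \cite{DG19}. They are linearly ill-posed in Sobolev spaces around non-monotone shear flows \cite{GD}. In three dimensions a cross-flow causes ill-posedness even for monotone profiles \cite{LWY}, while the Gevrey-$2$ theory persists \cite{LMY}. When the pressure is coupled to the layer the situation can be worse: the Interactive Boundary Layer model has linearizations which are ill-posed even in analytic spaces \cite{DDGM}.

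The Triple Deck goes back to Stewartson, Neiland and Messiter \cite{Ste,Nei,Mes}. Its three-dimensional version was used for flow past humps in \cite{SSB}, and the unsteady three-dimensional system is a basic model in the asymptotic theory of transition, see e.g.\ \cite{SS,SSBo}.

The closest work to ours is that of Iyer and Vicol \cite{IV}. They proved local well-posedness of the planar system for data which are analytic in $x$ and have Gaussian decay in $y$. They split the system into a Benjamin-Ono equation for the displacement, in which the two-derivative term is skew-adjoint, and a Prandtl-type equation, to which this cancellation is transferred by a frequency-dependent lift. Dietert and G\'erard-Varet \cite{DG22} found shear flows with linear growth rates proportional to the frequency, so that analyticity cannot be weakened in general. Around concave shear flows the linearized planar system is well-posed in Gevrey-$3/2$ \cite{GIM}. For the steady planar system see \cite{IM,DWWZ}.

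\subsection{The three-dimensional Triple Deck equations}

Let $x=(x_1,x_2)\in\TT^2$ be the streamwise and spanwise variables and $y>0$ the normal variable. The operators $\nabla$ and $\dv$ act in $x$. The tangential velocity $u=(u_1,u_2)$, the normal velocity $v$ and the pressure $p(t,x)$ satisfy
\begin{gather}
\p_tu+u\cdot\nabla u+v\p_yu+\nabla p=\p_y^2u,\qquad \dv u+\p_yv=0,\label{TD1}\\
u|_{y=0}=0,\qquad v|_{y=0}=0,\qquad u-(y+A(t,x))e_1\to0\quad\text{as }y\to\infty.\label{TD2}
\end{gather}
We write $g_k$ for the Fourier coefficient of $g$ at $k=(\alpha,\beta)\in\mathbb Z^2$. The pressure is tied to the unknown displacement $A$ by
\begin{equation}\label{TD3}
p_k=\frac{\alpha^2\sigma_k}{|k|^2}A_k\quad(k\neq0),\qquad p_0=0 .
\end{equation}
For incompressible flow $\sigma_k=|k|$. At Mach number $\mathrm{Ma}<1$ one has $\sigma_k=|k|^2((1-\mathrm{Ma}^2)\alpha^2+\beta^2)^{-1/2}$, see Appendix~\ref{app}. We only assume that $\sigma_k$ is real and even and that $|\sigma_k|\le C_0|k|$ for some $C_0\ge1$. We denote the Fourier multiplier by $\sigma$ as well, and put $\ka=\ka_k=1+C_0|k|$.

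In the plane, the pressure gradient is balanced at $y=\infty$ by the evolution of $A$. In three dimensions a remainder is left:
\begin{equation}\label{P}
PA:=\nabla p-e_1\p_1\sigma A,\qquad (PA)_k=i\alpha\gamma_kA_k,\qquad \gamma_k=\frac{\beta\sigma_k}{|k|^2}(-\beta,\alpha),\quad\gamma_0=0.
\end{equation}
Note that $k\cdot\gamma_k=0$ and $|\gamma_k|\le\ka$. The force $PA$ does not decay in $y$ and can only be balanced by $y\p_1u$. This produces the classical far-field behavior $u_2\sim-\p_1^{-1}\p_2p/y$ \cite{SSB}. In particular the Gaussian class of \cite{IV} has no three-dimensional analogue.

\subsection{Main result and functional setting}

\subsubsection{Representation of the solution}

Fix a smooth $\zeta:\RR\to[0,1]$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$. For a small parameter $\eps\in(0,1)$ define
\begin{equation}\label{b}
b_k(z)=1-\zeta\Big(\eps\log\frac z\ka\Big)\Big(1+\frac{\sigma_k}z\Big),\qquad B_k(t,z)=b_k(z)A_k(t).
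\end{equation}
Thus $b_k=1$ for $z\le\ka/\eps$, and $b_k=-\sigma_k/z$ for large $z$. We replace $y$ by a new normal variable $z$, and $u$ by a new unknown $w(t,x,z)$:
\begin{equation}\label{rep}
y=z-A+B,\qquad J=1+\p_zB,\qquad u=(y+A)e_1+\frac wJ .
\end{equation}
On the strip $\{y\le1/\eps\}$ we have $z=y$ and $J=1$. Far from the wall $z$ is close to $y+A$. From now on derivatives of $w$ are taken in the variables $(t,x,z)$, and we set
\[
q=\dv w,\qquad V=\int_z^\infty q\,dz',\qquad \bar V=V|_{z=0}.
\]
The first two terms of the far-field expansion of $w$ are $\Theta^*[A,\p_tA]$ (see Appendix~\ref{app}), where
\begin{equation}\label{tail}
\Theta^*[A,A']_k=-\zeta(z)\,\gamma_k\Big(\frac{A_k}z-\frac{A'_k}{i\alpha z^2}\Big)\quad(\alpha\ne0),\qquad\Theta^*[A,A']_k=0\quad(\alpha=0).
\end{equation}
Accordingly, we take initial data of the form
\begin{equation}\label{data}
A|_{t=0}=A^0,\quad w|_{t=0}=\Theta^*[A^0,A^1]+R^0,\quad A^1=\int_0^\infty\dv R^0\,dz-A^0\p_1A^0-\p_1\sigma A^0 .
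\end{equation}
Here $A^0$ and $R^0$ are free, apart from $R^0|_{z=0}=-A^0e_1$ (no slip) and $R^0\to0$ as $z\to\infty$.

\subsubsection{Analytic norms}

We use the two weights
\[
\om=1+z,\qquad\rho=\rho_k=1+z/\ka,\qquad\text{so that }\rho\le\om\le\ka\rho .
\]
Let $H=H_k$ be the space of functions $h=h_\infty+h^\circ$ on $\RR_+$, with $h_\infty$ constant and $h^\circ\in L^2$, normed by
\[
\norm h_H=\ka^{1/2}|h_\infty|+\norm{h^\circ}_{L^2}.
\]
Let $H_*=L^2$ if $\alpha\neq0$, and $H_*=H$ if $\alpha=0$. The space $\DD_\tau$ of data consists of the real pairs $(A^0,R^0)$ as above for which $\sum_ke^{\tau\ka}d_k<\infty$, where
\[
d_k=|A^0_k|+\norm{\om^2\p_zR^0_{1,k}}_{H_*}+\norm{\om^2R^0_{2,k}}_{H_*}+\norm{\om^2\p_zR^0_{2,k}}_{L^2}.
\]

As in \cite{FT,IV}, the radius of analyticity decreases in time. Given $\tau\in(0,1]$ and a large $K$, it equals $\tau-Kt$, and we put
\[
T=\frac\tau{2K},\qquad\delta=K^{-1/2},\qquad\mu=K\ka,\qquad\norm g_{p,Y}=\norm{e^{-\mu t}g}_{L^p(0,T;Y)}\quad(p=2,\infty).
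\]
We omit $Y$ when it is $L^2(\RR_+)$ or $\mathbb C$. We fix a large absolute constant $s$, and for a sequence $c_k\geq0$ we write $\Sigma[c_k]=\sum_k\ka^se^{\tau\ka}c_k$. The energy of the $k$-th mode of $(A,w)$ is
\begin{align}\label{X}
X_k={}&\delta^{-1}\big(\ka^2\norm A_2+\norm{A_t}_2+\ka\norm{\bar V}_2\big)+\delta^{-1}\!\!\sum_{g\in\{w,q\}}\!\!\big(\ka\norm{\rho g}_{2,H}+\ka^{1/2}\norm{\rho^2g_z}_{2,H}\big)\notag\\
&+\ka^{3/2}\norm A_\infty+\norm{\rho^2w_z}_{\infty,H}+\norm{\rho^2w_{zz}}_2+\norm{\rho^2q_{zz}}_{2,L^2(z>1)} .
\end{align}
The Banach space $X$ consists of the real pairs with $(\rho q_k)_\infty=0$ for all $k$ and $\norm{(A,w)}_X=\Sigma[X_k]<\infty$. Two parts of this norm will be singled out:
\[
\fa=\Sigma\big[\ka^{3/2}\norm{A_k}_\infty\big],\qquad\fr=\Sigma\big[\norm{\rho^2\p_z^2w_k}_2+\norm{\rho^2\p_z^2q_k}_{2,L^2(z>1)}\big].
\]
If $\eps\fa$ is small, then $J\ge\frac12$ by \eqref{beps} below, and \eqref{rep} is a change of variables on the half space.

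\subsubsection{Main Theorem and outline of the proof}

\begin{theorem}[\bf Main Theorem]\label{main}
There is $c_0>0$, depending only on $C_0$, with the following property. Let $\tau\in(0,1]$ and $M>0$. For every $\eps\le\eps_0(\tau,M)$ there is a $K$, and hence a time $T=\tau/(2K)>0$, such that for all data with $\norm{(A^0,R^0)}_{\DD_{2\tau}}\le M$ the system \eqref{TD1}--\eqref{TD3}, with the initial velocity given by \eqref{rep} and \eqref{data}, has exactly one solution on $[0,T]$ with $(A,w)\in X$ and $\eps\fa\le c_0$. Moreover
\[
w=\Theta^*[A,\p_tA]+R,\qquad (A,R)\in C([0,T];\DD_{\tau/2}),
\]
and $(A,R)$ is a Lipschitz function of $(A^0,R^0)$.
\end{theorem}

The solution is strong: every term in \eqref{TD1} is locally square integrable.

\begin{remark}[The data]
There is no smallness or monotonicity assumption. The displacement $A^0$ and the initial velocity on any strip $\{y\le h\}$ may be arbitrary analytic functions of $x$, the latter with values in $H^1(0,h)$ and vanishing at the wall. Indeed, let $g$ be a compactly supported extension of $u|_{t=0}-(y+A^0)e_1$, and take $R^0=g-(1-\zeta(z/2h))\Theta^*[A^0,A^1]$ and $\eps\le1/h$. Since $\dv\Theta^*=0$, the function $A^1$ is determined by $g$ and $A^0$.

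The tail in \eqref{data} is a compatibility condition at $y=\infty$, and by the theorem it is propagated. We make no claim for data which violate it, or for the non-periodic problem. The unstable modes of \cite{DG22} are also modes of the three-dimensional system, so one should not expect a general result below analytic regularity.
\end{remark}

The proof starts from the idea of \cite{IV}. The displacement solves a forced two-dimensional Benjamin-Ono equation, of the type derived by Shrira \cite{Shr}, in which the two-derivative term is harmless. A lift at distance $1/\ka$ from the wall and Hardy's inequality carry this gain to finite heights. (Frequency-dependent lifts appear also in \cite{GMV}.) Three further difficulties arise in three dimensions.

First, a Benjamin-Ono wave travels with speed $\sigma_k\sim|k|$, so the force $PA$ is resonant with the shear at the height $z=\sigma_k$. There $w$ is a full derivative rougher than $A$. However, $PA$ is divergence free, and only $\dv w$ acts back on $A$; this is the structure behind Squire's transformation \cite{Squ}. We therefore estimate $w$ and $q=\dv w$ at the \emph{same} regularity, one derivative below $A$. The resonance is absorbed by a second frequency-dependent lift.

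Second, the term $v\p_yu$, with $v\sim-y\p_1A$, loses a power of $y$. In \cite{IV} this is compensated by a Gaussian weight, which the tail excludes. Prandtl's transposition $y\mapsto y+A$ \cite{Pra} removes the growth of $v$, but it introduces $\p_tA$, which costs two derivatives. The coordinate \eqref{rep} transposes each frequency only above its own critical height, in the spirit of the regularizing diffeomorphisms used for water waves \cite{Lan}.

Third, with the weights that are then available, the Cauchy--Schwarz inequality bounds the flux $\bar V$ with a loss of half a derivative. We recover this half derivative from the velocity averaging effect \cite{GLPS} of $\p_t+z\p_1$.

\begin{remark}[Notation]
Until Section~\ref{sec:nl}, the constants in $\les$ depend only on $C_0$, $\zeta$ and $s$. They never depend on $k$ or on $K\ge K_0$, where $K_0$ is a large constant. The letter $N$ denotes absolute integers which may change from line to line and which do not depend on $s$. The constant $s$ is chosen large compared to all of them.
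\end{remark}

\section{The Prandtl--Benjamin-Ono splitting in three dimensions}

\subsection{The Benjamin-Ono equation for $A$}

Let $D_t$ be the material derivative, and put $W=w/J$ and $G=JD_tz$. In the new variables
\[
u=(z+B)e_1+W,\qquad D_t=\p_t+u\cdot\nabla+J^{-1}G\p_z,\qquad v=G-(\p_t+u\cdot\nabla)(A-B).
\]
Incompressibility and $v|_{y=0}=0$ become $J_t+\dv(Ju)+G_z=0$ and $G|_{z=0}=0$. We have $\dv(Ju)=\p_z((z+B)\p_1B)+q$ and $B|_{z=0}=A$. Integrating in $z$ gives
\begin{equation}\label{Gtrue}
G=V-B_t-(z+B)\p_1B-\p_1\sigma A+\mathcal E,\qquad\mathcal E:=A_t+A\p_1A+\p_1\sigma A-\bar V .
\end{equation}
We shall see in Lemma~\ref{equiv} that $\mathcal E=0$, that is,
\begin{equation}\label{BO}
A_t+\p_1\sigma A=r,\qquad r:=\bar V-A\p_1A .
\end{equation}
Using \eqref{BO} to eliminate $B_t$, we obtain
\begin{equation}\label{G}
G=G^\sharp+G^\flat,\qquad G^\sharp_k=i\alpha\varphi_kA_k,\qquad G^\flat_k=V_k-b_kr_k-(B\p_1B)_k,
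\end{equation}
where $\varphi_k=(\sigma_k-z)b_k-\sigma_k$. Note that $\varphi_k=-z$ for $z\le\ka/\eps$, while $\varphi_k=-\sigma_k^2/z$ for large $z$. The term $\sigma_k/z$ in \eqref{b} was chosen to produce this decay.

\subsection{The Prandtl-type equation for $w$}

By \eqref{Gtrue} we have $D_t(z+B)=V+W\cdot\nabla B-\p_1\sigma A+\mathcal E$. Hence the momentum equation, multiplied by $J$, reads
\begin{equation}\label{mom}
w_t+\sum_{j=1}^2\p_j(u_jw)+\p_z(GW)+e_1\big(JV+w\cdot\nabla B+J\mathcal E\big)+JPA=\p_z(J^{-1}W_z).
\end{equation}
When $\mathcal E=0$ this is
\begin{equation}\label{PR}
w_t+z\p_1w-w_{zz}+e_1V+PA=F,\qquad w|_{z=0}=-Ae_1,
\end{equation}
where $F=-\mathcal C-\mathcal B-\mathcal G-\mathcal P+\mathcal D$ and, with $\Lambda=J^{-2}-1$,
\begin{align*}
\mathcal C&=W\cdot\nabla w+(\dv W)w,&\mathcal B&=\p_1(Bw)+e_1\,w\cdot\nabla B,&\mathcal G&=\p_z(GW),\\
\mathcal P&=B_z(e_1V+PA),&\mathcal D&=\Lambda w_{zz}+\tfrac32\Lambda_zw_z+\tfrac12\Lambda_{zz}w .
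\end{align*}
In $F$ the function $G$ is always defined by \eqref{G}, so $F=F(A,w)$ contains no time derivatives.

\begin{lemma}\label{equiv}
Let $(A,w)\in X$ and $\eps\fa\le c_1$, with $c_1$ as in Lemma~\ref{NL}. Then \eqref{TD1}--\eqref{TD3} holds if and only if \eqref{BO} and \eqref{PR} hold.
\end{lemma}

\begin{proof}
The computations above are reversible, so we only need to show that \eqref{TD1}--\eqref{TD3} imply $\mathcal E=0$. The functions \eqref{Gtrue} and \eqref{G} differ by the function with coefficients $(1-b_k)\mathcal E_k$, which is bounded in $z$. Take the $k$-th coefficient of \eqref{mom}, average it over $z\in[L,2L]$, and let $L\to\infty$, in the sense of distributions in $t$. The averages of $w_t$, $w_{zz}$, $V$, $J-1$ and of the extra term in $\p_z(GW)$ tend to zero. So does that of $F$, by Lemma~\ref{NL}. With $c=(\om w_k)_\infty$ we are left with
\[
i\alpha(c+\gamma_kA_k)+e_1\mathcal E_k=0 .
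\]
If $\alpha=0$ this says that $\mathcal E_k=0$. If $\alpha\ne0$ we take the scalar product with $k$ and use $k\cdot c=k\cdot\gamma_k=0$.
\end{proof}

The proof also gives $c=-\gamma_kA_k$ for $\alpha\neq0$, so the leading term of the tail is present in every solution.

\section{Energy estimates and proof of the Main Theorem}

Until Section~\ref{sec:nlstate} we fix $k$ and drop it from the notation. Let $\LL=\p_t+i\alpha z-\p_z^2$. Given $F(t,z)$ and $n(t)$, which will be the coefficients of $F(A,w)$ and $A^2/2$, we consider
\begin{equation}\label{lin}
A_t+i\alpha\sigma A=r:=\bar V-i\alpha n,\qquad\LL w+e_1V+i\alpha\gamma A=F,\qquad w|_{z=0}=-Ae_1 .
\end{equation}
The data are as in \eqref{data}, with $A^1=\int_0^\infty ik\cdot R^0dz-i\alpha\sigma A^0-i\alpha n(0)$. This problem does not involve $\eps$.

Some source terms are merely bounded in $z$. To measure them, we put $\snorm h=\norm h_{2,H}$ if $\alpha=0$. If $\alpha\ne0$ we put
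\[
\snorm h=\inf\Big\{\norm{h_0}_2+\Big(\frac\ka{|\alpha|}\Big)^{1/2}\sum_{j\ge1}\norm{\Gamma_j}_2\norm{\psi_j}_{W^{2,\infty}}\ :\ h=h_0+\sum_{j\ge1}\Gamma_j(t)\psi_j(z)\Big\}.
\]
In both cases $\snorm h\le\norm h_{2,H}$. With $f=ik\cdot F$, define
\[
\NN_k=\snorm{\om\rho F}+\snorm{\om\rho f}+\ka^2\norm n_2+\norm{n_t}_2,\qquad E=\NN_k+\ka^N(d_k+|n(0)|).
\]

\begin{proposition}\label{LIN}
Problem \eqref{lin} has a unique solution with $X_k<\infty$ and $(\rho q)_\infty=0$. It satisfies $X_k\le C_2E$, where $C_2$ depends only on $C_0$ and $\zeta$. Moreover $(A,\,w-\Theta^*[A,A_t])$ is continuous in time for the norm $d_k$, and this norm is $\les\ka^Ne^{\mu t}E$.
\end{proposition}

\subsection{Estimates for the operator $\LL$}

For a weight $m$ let
\[
\tnorm g_m=\delta^{-1}\ka\norm{mg}_{2,H_*}+\delta^{-1}\ka^{1/2}\norm{mg_z}_2+\norm{mg_{zz}}_2+\ka^{1/2}\norm{mg}_{\infty,H_*}+\norm{mg_z}_\infty .
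\]

\begin{lemma}\label{airy}
Let $m\in\{\rho^2,\om\rho\}$, and let $\LL g=h$ and $g|_{t=0}=g^0$.
\begin{enumerate}
\item[(a)] If $g=0$ or $g_z=0$ at $z=0$, then
\[
\mu\norm{mg}_{2,H_*}+\mu^{1/2}\big(\norm{mg}_{\infty,H_*}+\norm{mg_z}_2\big)\les\norm{mh}_{2,H_*}+\mu^{1/2}\norm{mg^0}_{H_*}.
\]
\item[(b)] If $g$ and $g^0$ vanish at $z=0$, then $\tnorm g_m\les\snorm{mh}+\ka^{1/2}\norm{mg^0}_{H_*}+\norm{mg^0_z}_{L^2}$.
\item[(c)] If $g=0$ at $z=0$ and $g^0=0$, then $\mu^{1/2}\norm{mg}_2+\norm{mg_z}_2+\norm{mg_{zz}}_{2,L^2(z>1)}\les\norm{zm^2h}_2$.
\end{enumerate}
In each case the solution exists, is unique, and is continuous in time in the norms which are bounded uniformly in time.
\end{lemma}

\begin{proof}
Existence follows from the bounds by truncating the potential $i\alpha z$. Uniqueness follows from a localized energy estimate, and continuity from approximation by smooth data. For the bounds we use $|m'|+|m''|\les m/\om$.

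Suppose first that $mh$ and $mg^0$ take values in $L^2$. Testing with $e^{-2\mu t}m^2\bar g$ and taking real parts gives (a), since $i\alpha z$ is skew-adjoint and the commutator with $m$ is absorbed for $K\ge K_0$. Now test with $-e^{-2\mu t}(m^2\bar g_z)_z$. The potential contributes at most $|\alpha|\norm{mg}_2\norm{mg_z}_2$, so
\[
\norm{mg_z}^2_\infty+\mu\norm{mg_z}_2^2+\norm{mg_{zz}}_2^2\les\norm{mh}_2^2+\norm{mg^0_z}^2_{L^2}+\ka^2\mu^{-1}\norm{mg}_2^2 .
\]
Together with (a) this gives (b), with $\norm{mh}_2$ in place of $\snorm{mh}$.

If $\alpha=0$, we subtract from $g$ the function $c(t)\zeta/m$, where $c(t)=(mg^0)_\infty+\int_0^t(mh)_\infty$. The functions $m(\zeta/m)'$ and $m(\zeta/m)''$ are bounded in $L^2$, and
\[
\mu\norm c_2+\mu^{1/2}\norm c_\infty\les\norm{(mh)_\infty}_2+\mu^{1/2}|c(0)| .
\]
The difference falls under the previous case, and (a) and (b) follow.

If $\alpha\ne0$, it remains to treat $mh=\Gamma(t)\psi(z)$ with $\norm\psi_{W^{2,\infty}}\le1$ and $g^0=0$. Let
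\[
\mathcal J(t,z)=\int_0^te^{-i\alpha z(t-t')}\Gamma(t')\,dt' .
\]
Each $z$-derivative produces a factor $\alpha(t-t')$, and $|\alpha|\le\mu$. Plancherel's theorem in $z$ therefore gives
\[
\mu^{1/2}\norm{\p_z^\nu\mathcal J}_2+\norm{\p_z^\nu\mathcal J}_\infty\les|\alpha|^{-1/2}\norm\Gamma_2,\qquad\nu\le2 .
\]
Thus $g_1=\zeta\psi\mathcal J/m$ satisfies $\tnorm{g_1}_m\les(\ka/|\alpha|)^{1/2}\norm\Gamma_2$. The source $\LL(g-g_1)=(1-\zeta)h+\p_z^2g_1$ obeys the same bound in $\norm{m\,\cdot\,}_2$. This proves (b).

For (c) we repeat the first energy estimate and use Hardy's inequality in the form
\[
\Big|\int m^2h\bar g\,dz\Big|\le2\norm{zm^2h}_{L^2}\norm{g_z}_{L^2}.
\]
Then we apply (b) to $\zeta g$, whose source is $\zeta h-2\zeta'g_z-\zeta''g$.
\end{proof}

\begin{lemma}[Averaging]\label{avg}
Let $\alpha\ne0$ and $\LL g=h$. Let $\psi(z)$ be smooth and compactly supported in $[0,\infty)$, with $\psi(0)=0$ and $|\psi|+|\psi'|\le m$. Then
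\[
\Big\|\int_0^\infty\psi g\,dz\Big\|_2\les\frac{\norm{mh}_2+\norm{mg_z}_2}{(\mu|\alpha|)^{1/2}}+\min\Big\{\frac{\norm{\psi g^0}_{L^2}}{|\alpha|^{1/2}},\frac{\norm{\psi g^0}_{L^1}}{\mu^{1/2}}\Big\}.
\]
\end{lemma}

\begin{proof}
We have $(\p_t+i\alpha z)(\psi g)=\psi h-\psi'g_z+\p_z(\psi g_z)$. Let a hat denote the Fourier transform in $z$ of the extension by zero. Duhamel's formula gives
\[
\int\psi g\,dz=\widehat{\psi g^0}(\alpha t)+\int_0^t\Big(\widehat{\psi h}-\widehat{\psi'g_z}+i\alpha(t-t')\widehat{\psi g_z}\Big)\big(t',\alpha(t-t')\big)\,dt' .
\]
The first term is bounded by Plancherel's theorem, or by the $L^1$ norm. In the second term we multiply by $e^{-\mu t}$ and note that $(1+|\alpha|(t-t'))e^{-\mu(t-t')}$ has norm $\les\mu^{-1/2}$ in $L^2(dt')$. We apply the Cauchy--Schwarz inequality in $t'$, integrate the square in $t$, and use Plancherel's theorem in the variable $\alpha(t-t')$.
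\end{proof}

\subsection{Energy inequality for $A$ and $\dv w$}

We begin the proof of Proposition~\ref{LIN}. In this subsection $m=\om\rho$. To remove the nonlocal term $V$, we look for the solution in the form
\begin{equation}\label{dec}
w=U-e_1I,\qquad I=\int_z^\infty Z\,dz',\qquad A=a+I|_{z=0},
\end{equation}
where $Q=ik\cdot U$ and
\begin{align}
&\LL U=F-i\alpha\gamma A,&&U|_{z=0}=-ae_1,&&U|_{t=0}=\Theta^*[A^0,A^1]+R^0_2e_2,\label{U}\\
&\LL Z=Q,&&Z_z|_{z=0}=0,&&Z|_{t=0}=\p_zR^0_1,\label{Z}\\
&a_t=-i\alpha(\sigma A+n),&&&&a(0)=0.\label{a}
\end{align}
Then $q=Q-i\alpha I$. Integrating \eqref{Z} over $(z,\infty)$ gives $\LL I=V$, and integrating it over $(0,\infty)$ gives
\begin{equation}\label{flux}
\p_tI|_{z=0}=\int_0^\infty Q\,dz-i\alpha\int_0^\infty zZ\,dz=\bar V .
\end{equation}
Hence \eqref{dec}--\eqref{a} imply \eqref{lin}. Since $k\cdot\gamma=0$, the pressure drops out of the equation for $Q$:
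\begin{equation}\label{Q}
\LL Q=f,\qquad Q|_{z=0}=-i\alpha a,\qquad Q|_{t=0}=i\beta R_2^0 .
\end{equation}

The system \eqref{Z}, \eqref{a}, \eqref{Q} is closed, and for fixed $k$ it is solved by iteration on $a\in H^1(0,T)$. Indeed, by Lemma~\ref{airy} with $\mu$ replaced by a larger number $\mu'$, the linear part of the map $a\mapsto\int_0^t-i\alpha(\sigma A+n)$ has norm $O_k(1/\mu')$ with respect to $\norm{e^{-\mu't}a_t}_{L^2}$. We now derive bounds which are uniform in $k$, for
\[
\QQ=\delta^{-1}\ka\norm{mQ}_{2,H_*}+\delta^{-1}\ka^{1/2}\norm{mQ_z}_2+\norm{mQ_{zz}}_{2,L^2(z>1)},\qquad S=\norm{a_t}_2+\ka^2\norm a_2 .
\]

\emph{The lift at the wall.} Let $h^w=\LL(ae^{-\ka z})$. Then $|h^w|\les(|a_t|+\ka^2|a|)e^{-\ka z/2}$, so
\begin{equation}\label{wall}
\norm{mh^w}_2\les\ka^{-1/2}S,\qquad\norm{zm^2h^w}_2\les\ka^{-3/2}S .
\end{equation}
Write $Q=-i\alpha ae^{-\ka z}+Q^1+Q^2$, where $Q^1$ and $Q^2$ vanish at $z=0$, $Q^1$ has the source $f$ and the data of $Q$, and $Q^2$ has the source $i\alpha h^w$ and zero data. We apply Lemma~\ref{airy}(b) to $Q^1$ and Lemma~\ref{airy}(c) to $Q^2$, and find
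\begin{equation}\label{Q1}
\QQ\les E+\delta^{-1}S .
\end{equation}
This is the step taken from \cite{IV}: the second bound in \eqref{wall} pays for the two derivatives in $a_t$.

\emph{The flux.} By Lemma~\ref{airy}(a) and $\norm{mQ}_{2,H_*}\le\delta\QQ/\ka$,
\begin{equation}\label{Z1}
\delta^{-1}\ka^2\norm{mZ}_{2,H_*}+\ka^{3/2}\big(\norm{mZ}_{\infty,H_*}+\norm{mZ_z}_2\big)\les\delta^2\QQ+E .
\end{equation}
For any $g$ we have $\norm g_{L^1}\les\norm{mg}_H$, since $\norm{1/m}_{L^1}\les\ka^{1/2}$. This bounds the first integral in \eqref{flux}. For the second integral, which is present only if $\alpha\ne0$, we use Lemma~\ref{avg} with $\psi=\psi_L:=z(1-\zeta(z/L))$ and the $L^1$ bound on the data, and we let $L\to\infty$. Since $|\alpha|/\mu\le\delta^2$, we obtain
\begin{equation}\label{V1}
\norm{\bar V}_2\les\norm{mQ}_{2,H_*}+\delta\norm{mZ_z}_2+\delta\ka^{1/2}d_k\les\delta\ka^{-1}(\QQ+E).
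\end{equation}

\emph{The displacement.} We have $\norm n_2\le\ka^{-2}E$ and also $\norm n_2\les\mu^{-1}\norm{n_t}_2+\mu^{-1/2}|n(0)|\les\delta^2\ka^{-1}E+\delta\ka^{-2}E$. Taking the geometric mean of the two bounds where needed,
\begin{equation}\label{n1}
\norm n_2\les\delta\ka^{-3/2}E .
\end{equation}
By the first bound and \eqref{V1}, $\norm r_2\les\ka^{-1}(\delta\QQ+E)$. The term $i\alpha\sigma A$ in \eqref{lin} is skew-adjoint, so $\mu\norm A_2+\mu^{1/2}\norm A_\infty\les\norm r_2+\mu^{1/2}|A^0|$. That is,
\begin{equation}\label{A1}
\delta^{-1}\ka^2\norm A_2+\ka^{3/2}\norm A_\infty\les\delta^2\QQ+E .
\end{equation}
From $a=A-\int Z$, \eqref{a}, \eqref{Z1}, \eqref{n1} and \eqref{A1} we get $\delta^{-1}S\les\delta^2\QQ+E$. For $K\ge K_0$, \eqref{Q1} now closes:
\begin{equation}\label{closed}
\QQ\les E,\qquad S\les\delta E,\qquad\norm r_2\les\min\{\ka^{-1},\delta\ka^{-1/2}\}E .
\end{equation}
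In particular $\delta^{-1}\norm{A_t}_2\les E$.

Hardy's inequality $\norm{\int_z^\infty g}_{L^2}\le2\norm{zg}_{L^2}$ and the monotonicity of $\rho$ give $\norm{\rho I}_{L^2}\les\norm{mZ}_{L^2}$. Moreover $\rho\int_z^\infty m^{-1}$ is $O(\log(2\ka/z))$ for $z\le\ka$, and is $1+O(\ka/z)$ for $z\ge\ka$. Hence
\begin{equation}\label{I1}
\norm{\rho I}_{H_*}+\norm{\rho^2I_z}_{H_*}\les\norm{mZ}_{H_*},\qquad\norm{\rho^2I_{zz}}_{L^2}\le\norm{mZ_z}_{L^2}.
\end{equation}
Since $q=Q-i\alpha I$, the bounds \eqref{Z1}--\eqref{I1} show that $(\rho q)_\infty=0$, and that all terms of $X_k$ involving $A$, $\bar V$ or $q$ are $\les E$. They give the same bound for the contribution of $e_1I$ to $w$.

\emph{The time derivative of the flux.} Let $\alpha\ne0$. We claim that
\begin{equation}\label{rt}
\norm{r_t}_2\les|\alpha|E .
\end{equation}
The term $i\alpha n_t$ satisfies this bound. For $\bar V$ we use \eqref{flux} and the identities
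\[
\p_t\!\int Q=\int(f-i\alpha zQ+Q_{zz}),\qquad\p_t\!\int\psi_LZ=\int(\psi_LQ-\psi_L'Z_z-i\alpha z\psi_LZ).
\]
By the definition of $\snorm{\,\cdot\,}$ we have $\norm{\int f}_2\les|\alpha|^{1/2}E$. Lemma~\ref{airy}(b) applied to $Q^2$, with the first bound in \eqref{wall}, gives $\norm{mQ_{zz}}_2\les|\alpha|E$ on the whole half line. Next,
\[
\Big\|\int z|Q|\Big\|_2+\Big\|\int|Z_z|\Big\|_2\les\ka^{1/2}\norm{mQ}_2+\norm{mZ_z}_2\les E .
\]
Finally $|z\psi_L|+|(z\psi_L)'|\les\ka m$. Lemma~\ref{avg}, now with the $L^2$ bound on the data, gives
\[
\alpha^2\Big\|\int z\psi_LZ\Big\|_2\les|\alpha|^{3/2}\ka^{1/2}\big(\norm{mQ}_2+\norm{mZ_z}_2\big)+\ka^2d_k\les|\alpha|E .
\]
These bounds are uniform in $L$, and \eqref{rt} follows.

\subsection{Energy inequality for $w$}

It remains to solve \eqref{U}, whose forcing $i\alpha\gamma A$ does not decay. If $\alpha=0$ this term vanishes, and we put $\Theta=0$. If $\alpha\ne0$, let
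\[
\ell(z)=\frac1{\ka+i\alpha(z-\sigma)},\qquad D=\p_t+i\alpha\sigma-\ka,\qquad\zeta_\ka(z)=\zeta\Big(\frac z{4\ka}\Big),
\]
and define the lift of the critical layer by
\[
\Theta=-i\alpha\gamma\big(\zeta\,\ell\,A-\zeta_\ka\,\ell^2\,DA\big).
\]
Since $\p_t+i\alpha z=D+\ell^{-1}$, we have
\begin{equation}\label{LTheta}
\LL\Theta+i\alpha\gamma A=i\alpha\gamma\big[(1-\zeta)A-(\zeta-\zeta_\ka)\ell\,DA+\zeta_\ka\ell^2D^2A\big]-\Theta_{zz}.
\end{equation}
The Benjamin-Ono equation gives $DA=r-\ka A$, and hence $D^2A=r_t+(i\alpha\sigma-\ka)r-\ka DA$. By \eqref{A1}, \eqref{closed} and \eqref{rt},
\begin{equation}\label{DA}
\norm{DA}_2\les\min\{\ka^{-1},\delta\ka^{-1/2}\}E,\qquad\norm{D^2A}_2\les|\alpha|E,\qquad\norm{DA}_\infty\les E .
\end{equation}
The last bound follows from $\norm{DA}_\infty^2\le|DA(0)|^2+2\norm{DA}_2\norm{\p_tDA}_2$ and $\norm{\p_tDA}_2\les\ka E$.

We have $|\ell'|+|\ell''|\les|\ell|$ and $\norm\ell_{L^2}\les(\ka|\alpha|)^{-1/2}$. For $z\ge2\ka$ we have $\ell=(i\alpha z)^{-1}(1+O(\ka/z))$, and this expansion may be differentiated. Therefore
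\begin{align*}
\norm{\rho\zeta\ell}_H+\norm{\rho^2(\zeta\ell)'}_H+\norm{\rho^2(\zeta\ell)''}_{L^2}&\les(\ka|\alpha|)^{-1/2},\\
\norm{\rho^2\zeta_\ka\ell^2}_H+\norm{\rho^2(\zeta_\ka\ell^2)'}_{L^2}+\norm{\rho^2(\zeta_\ka\ell^2)''}_{L^2}&\les\alpha^{-2}\ka^{-3/2}.
\end{align*}
It follows that, at each time,
\[
\norm{\rho\Theta}_H+\norm{\rho^2\Theta_z}_H+\norm{\rho^2\Theta_{zz}}_{L^2}\les\ka|A|+\ka^{-1/2}|DA| .
\]
By \eqref{A1} and \eqref{DA}, the contribution of $\Theta$ to $X_k$ is $\les E$. Since $\zeta-\zeta_\ka$ is supported where $\rho\le5$, we also get from \eqref{LTheta}
\[
\norm{\rho^2(\LL\Theta+i\alpha\gamma A)}_{2,H}\les\ka^2\norm A_2+(\ka|\alpha|)^{1/2}\norm{DA}_2+\frac{\norm{D^2A}_2}{|\alpha|\ka^{1/2}}+E\les E .
\]
Expanding $\ell$ to second order and using $DA+(\ka-i\alpha\sigma)A=A_t$, we see that
\begin{equation}\label{ThTh}
|\Theta-\Theta^*[A,A_t]|+|\p_z(\Theta-\Theta^*[A,A_t])|\les\ka^N(|A|+|A_t|)\,\om^{-3}.
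\end{equation}

Now we set $U=\Theta-ae^{-\ka z}e_1+\tilde U$, where $\tilde U$ vanishes at $z=0$ and solves
\[
\LL\tilde U=F-(\LL\Theta+i\alpha\gamma A)+h^we_1,\qquad\tilde U|_{t=0}=R_2^0e_2+\Theta^*[A^0,A^1]-\Theta|_{t=0}.
\]
Note that $A_t(0)=A^1$, and that $\snorm{\rho^2F}\les\snorm{\om\rho F}$. Lemma~\ref{airy}(b) with $m=\rho^2$, together with \eqref{wall} and \eqref{ThTh}, gives $\tnorm{\tilde U}_{\rho^2}\les E$. The contribution of $ae^{-\ka z}$ to $X_k$ is $\les\delta^{-1}S+\ka^{1/2}\norm a_\infty\les E$. The function $ik\cdot U$ solves \eqref{Q}, so it equals $Q$. This proves existence and the bound $X_k\les E$. The last assertion of Proposition~\ref{LIN} follows from \eqref{dec}, \eqref{ThTh} and the uniform in time bounds on $\tilde U$, $Z$, $A$ and $DA$.

For uniqueness, suppose that the data and the sources vanish. Then $\LL q+i\alpha V=0$ and $q|_{z=0}=-i\alpha A$. Differentiating in $z$ and using the equation for $A$, we find that $h=q_z$ is a weak solution of
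\[
\LL h=0,\qquad h_z|_{z=0}=-\alpha^2\sigma A=i\alpha\sigma\int_0^\infty h\,dz,\qquad h|_{t=0}=0 .
\]
The energy estimate with the weight $\om$, the trace inequality and Gr\"onwall's lemma give $h=0$. Hence $q=0$, then $A=0$, and finally $\LL w=0$ with zero initial and boundary values. So $w=0$, and Proposition~\ref{LIN} is proved.\qed

\subsection{The nonlinear terms}\label{sec:nlstate}

\begin{lemma}[\bf Main Nonlinear Lemma]\label{NL}
There are constants $c_1,C_1>0$, independent of $\eps$, $\tau$ and $K$, with the following property. Let $(A,w)$ and $(A',w')$ have norm at most $M'$ in $X$, and let $\eps\fa,\eps\fa'\le c_1$. Let $\NN_k$ be the source norm of the pair $\big(F(A,w)-F(A',w'),\ \frac12A^2-\frac12A'^2\big)$. Then
\[
\Sigma[\NN_k]\le\Big(C_1\eps(\fa+\fr+\fa'+\fr')+C(\eps,M')\,\delta\Big)\norm{(A-A',w-w')}_X .
\]
\end{lemma}

We prove the lemma in Section~\ref{sec:nl}. Since $F(0,0)=0$, it also bounds $F(A,w)$ itself.

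\subsection{Proof of the Main Theorem}

For $(A,w)\in X$ with $A|_{t=0}=A^0$ and $\eps\fa\le c_1$, let $\Phi(A,w)$ be the solution of \eqref{lin} with $F=F(A,w)$ and $n=A^2/2$. It is real, by uniqueness. The data have radius of analyticity $2\tau$, which absorbs the factor $\ka^{s+N}$. Hence Proposition~\ref{LIN} gives
\[
\norm{\Phi(A,w)}_X\le C_2\Sigma[\NN_k]+C_\tau(M+M^2).
\]
We choose the constants in the following order:
\[
M_1=2C_\tau(M+M^2),\qquad c_0=\min\Big\{c_1,\frac1{16C_1C_2}\Big\},\qquad\eps\le\frac{c_0}{M_1},\qquad C_2C(\eps,M_1)\,\delta\le\frac14,
\]
where the last condition fixes $K\ge K_0$. Consider the set of pairs with $\norm{(A,w)}_X\le M_1$ and $A|_{t=0}=A^0$. It is closed, and it contains the solution of \eqref{lin} with zero sources. On this set $\eps(\fa+\fr)\le c_0$. By Lemma~\ref{NL}, $\Phi$ maps it to itself and has Lipschitz constant at most $\frac12$. The fixed point solves \eqref{BO} and \eqref{PR}, hence \eqref{TD1}--\eqref{TD3} by Lemma~\ref{equiv}.

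The last assertion of Proposition~\ref{LIN}, together with $\tau-Kt\ge\tau/2$ and $s\ge N$, gives $(A,R)\in C([0,T];\DD_{\tau/2})$. The same estimates, applied to the difference of two solutions, give the Lipschitz dependence on the data.

Let $(A',w')\in X$ be a second solution with the same data and $\eps\fa'\le c_0$. By Lemma~\ref{equiv} it solves \eqref{BO} and \eqref{PR}. Suppose that the two solutions agree up to a time $t_0<T$. We restart at $t_0$, with radius $\tau/4$ and a large parameter $K'$. The new interval has length at most $1/K'$, and the smaller radius absorbs any power of $\ka$. Therefore the terms of \eqref{X} with the factor $K'^{1/2}$ are controlled by the uniform in time terms of the old norm (for $A_t$ we use \eqref{BO}). So the new norms of both solutions are bounded independently of $K'$. Moreover the new $\fa,\fa'$ do not exceed the old ones, and $\fr,\fr'\to0$ as $K'\to\infty$. For large $K'$, Proposition~\ref{LIN} and Lemma~\ref{NL} bound the norm of the difference by one half of itself. Hence the solutions agree beyond $t_0$, and so on all of $[0,T]$.\qed

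\section{Proof of the Main Nonlinear Lemma}\label{sec:nl}

In this section the constants in $\les$ may depend on $\eps$ and $M'$, except in \eqref{beps}, \eqref{Leps} and \eqref{Deps}. We estimate $F(A,w)$ and $f=\dv F$. Every estimate concerns a product of two factors, each of which is a polynomial or a convergent power series in $(A,w)$. The same estimates therefore apply to differences, one factor at a time.

\subsection{Weights, profiles and products}

The derivatives of $b_k$ are supported in $\{z\ge\ka/\eps\}$, where $|\sigma_k|/z\le\eps$. Hence, with a constant independent of $\eps$,
\begin{equation}\label{beps}
\om|b'|+\ka\big(|b'|+|b''|+|b'''|\big)\les\eps .
\end{equation}
From the explicit form of $b$ and $\varphi$ for $z\le\ka/\eps$ and for $z\ge e^{1/\eps}\ka$ we obtain $|\p_z^\nu b|\les\ka^{-\nu}\rho^{-1-\nu}$, and
\begin{equation}\label{prof}
\norm\psi_{W^{2,\infty}}\les1,\qquad\norm\psi_H\les\ka^{1/2}\qquad\text{for }\psi\in\{\rho b,\ \om\rho b',\ \rho\varphi',\ \rho\varphi/\om\}.
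\end{equation}
Indeed each of these functions equals a constant plus $O(\ka/z)$. Let $\MM=H\cap L^\infty$, with the norm $\norm\psi_{L^\infty}+\norm{\psi^\circ}_{L^2}$. Then $\norm{\psi h}_H\les\norm\psi_\MM\norm h_H$, and the product is in $L^2$ if $\psi_\infty=0$.

In a product we write $k=\xi+\eta$ with $|\eta|\le|\xi|$, and we call the factor at frequency $\xi$ \emph{high} and the other one \emph{low}. We have
\[
e^{(\tau-Kt)\ka_k}\le e^{(\tau-Kt)\ka_\xi}e^{(\tau-Kt)\ka_\eta},\qquad\ka_k\le2\ka_\xi,\qquad\ka_\xi\le\ka_k\ka_\eta .
\]
The quotient $\rho_k/\rho_\xi$ has norm $\les\ka_\eta^N$ in $\MM\cap W^{2,\infty}$. So, at the price of a factor $\ka_\eta^N$, we may evaluate $\ka$, $\rho$ and $H$ at the high frequency. We do this from now on, and we omit the exponential weights.

We call a sequence $c_k$ \emph{small} if $\Sigma[c_k]\les\delta\norm{(A,w)}_X$. We call a function $g$ \emph{bounded in} $Y$ if $\Sigma[\ka^{-N}\norm{g_k}_{\infty,Y}]\les\norm{(A,w)}_X$. Since $s$ is large, Young's inequality for convolutions gives the following rule. If a product is estimated by $\ka_\eta^N$, times a small sequence at $\xi$, times a bounded norm at $\eta$, then it is small. In particular, tangential derivatives on the low factor are harmless.

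Finally, we call $g$ \emph{regular} if
\[
\ka\norm{\rho g}_{2,H}+\ka^{1/2}\norm{\rho^2g_z}_{2,H}\ \text{ is small},\qquad\om^2g_z\ \text{ is bounded in }H .
\]
By Hardy's inequality, a regular function can be written as
\begin{equation}\label{reg}
g=\frac c\om+\tilde g,\qquad c\text{ bounded in }\mathbb C,\quad\om^2\tilde g_z\text{ bounded in }L^2,\quad\om\tilde g\text{ bounded in }L^2\cap L^\infty .
\end{equation}
Thus $\om g$ is bounded in $\MM$, and $g$ is bounded in $H^1$. By \eqref{X} and \eqref{prof}, the functions $w$, $q$ and $B$ are regular. For $q$ the constant $c$ vanishes.

The term $n=A^2/2$ is immediate. The sequences $\ka^2\norm{A_k}_2$ and $\norm{\p_tA_k}_2$ are small, and $\Sigma[\norm{A_k}_\infty]\le\fa$. Hence $\ka^2\norm n_2+\norm{n_t}_2$ is small, and so is $\ka\norm r_2$.

\subsection{The Jacobian and the normal velocity}

\begin{lemma}\label{jac}
Let $\lambda$ be $J^{-1}-1$ or $J^{-2}-1$. If $c_1$ is small enough, then
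\begin{gather}
\Sigma\big[\ka\norm{\om\lambda_k}_{\infty,L^\infty}\big]\les\eps\fa,\label{Leps}\\
\Sigma\big[\ka^2\norm{\rho^2\p_z^\nu\lambda_k}_{\infty,L^\infty}\big]\les\fa,\qquad\nu\le2,\label{L2}
\end{gather}
where the constant in \eqref{Leps} is independent of $\eps$ and $M'$. Moreover $W$ and $\dv W$ are regular.
\end{lemma}

\begin{proof}
The norm $\Sigma[\ka^2\norm{g_k}_{\infty,W^{2,\infty}}]$ defines a Banach algebra. By \eqref{beps}, $B_z$ has norm $\le C\eps\fa$ in it. Hence $\lambda=B_z\Psi$, where $\Psi$ is a convergent power series in $B_z$ whose norm is bounded by a constant. The difference of two such $\lambda$ has the same form, with $B_z-B_z'$ in front. Both inequalities hold for $B_z$, by \eqref{beps} and $|\p_z^\nu b'|\les\ka^{-1}\rho^{-2}$. They are preserved under multiplication by $\Psi$; when $B_z$ is low we use $\rho_k\le\ka_\eta\rho_\eta$.

Since $T^{1/2}\le\delta$, \eqref{L2} shows that $\ka^2\norm{\rho^2\p_z^\nu\lambda}_{2,L^\infty}$ is small. It also shows that $\om^2\p_z^\nu\lambda$ is bounded in $L^\infty$. With $\lambda=J^{-1}-1$ we have
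\[
W=w+\lambda w,\qquad\dv W=q+\lambda q+\nabla\lambda\cdot w .
\]
So we must consider products $\lambda g$ with $g$ regular and with at most one derivative on $\lambda$. If $\lambda$ is low, we write $\rho^2(\lambda g)_z=\lambda\,\rho^2g_z+\rho\lambda_z\,\rho g$, and use that $\lambda$ and $\om\lambda_z$ are bounded in $L^2\cap L^\infty$. If $\lambda$ is high, the two norms in the definition of regularity are at most $\ka^2\sum_{\nu\le1}\norm{\rho^2\p_z^\nu\lambda}_{2,L^\infty}\norm g_{\infty,H^1}$. Finally $\om^2(\lambda g)_z$ is bounded in $L^2$, because $g$ is bounded in $H^1$.
\end{proof}

\begin{lemma}\label{vel}
For $g\in\{V,G^\flat\}$ the sequence $\ka\big(\norm{\rho g/\om}_{2,L^2\cap L^\infty}+\norm{\rho g_z}_2\big)$ is small. For $g\in\{V,G\}$, the function $g$ is bounded in $L^2$, $\om^{1/2}g$ is bounded in $L^\infty$, and $\om g_z$ is bounded in $L^2\cap L^\infty$.
\end{lemma}

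\begin{proof}
For $z\le\ka$ we write $V=\bar V-\int_0^zq$ and use $\rho\le2$. For $z\ge\ka$ we use $\rho/\om\le2/\ka$. Hardy's inequalities and the Cauchy--Schwarz inequality then give
\[
\norm{\rho V/\om}_{L^2\cap L^\infty}\les|\bar V|+\norm{\rho q}_{L^2}.
\]
Together with $V_z=-q$, this proves the first claim for $V$. The other two terms of $G^\flat$ are $br$ and $\frac12\p_1(B^2)$. For them we use that $\ka\norm r_2$ and $\ka^2\norm A_2$ are small, and that
\[
\norm{\rho b}_{L^\infty}+\norm{\rho b'}_{L^2}+\norm{1/\om}_{L^2\cap L^\infty}\les1 .
\]

By \eqref{reg}, $\om q$ is bounded in $L^2\cap L^\infty$. This gives the second claim for $V$, and it shows that $r$ is bounded in $\mathbb C$. The remaining terms of $G$ are $O(\om^{-1})$, and their $z$-derivatives are $O(\om^{-2})$, up to powers of the frequency.
\end{proof}

\subsection{The error terms}

We must show that $\snorm{\om\rho F}$ and $\snorm{\om\rho f}$ are small, up to the term in \eqref{Deps}. Except in \eqref{crit}, we use $\snorm{\,\cdot\,}\le\norm{\cdot}_{2,H}$.

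\subsubsection{The term $\mathcal C$}

We have
\[
\dv\mathcal C=W\cdot\nabla q+\sum_{i,j}\p_iW_j\,\p_jw_i+q\dv W+w\cdot\nabla\dv W .
\]
Thus $\mathcal C$ and $\dv\mathcal C$ are sums of products of two regular functions, with at most one derivative on each. This is the reason for measuring $q$ at the same regularity as $w$. Such products are small, since
\begin{equation}\label{basic}
\ka\norm{\om\rho\,g^{\rm high}g^{\rm low}}_H\les\ka\norm{\rho g^{\rm high}}_H\norm{\om g^{\rm low}}_\MM .
\end{equation}

\subsubsection{The term $\mathcal B$}

We have $\dv\mathcal B=\p_1(Bq+2w\cdot\nabla B)$. The bound \eqref{basic} covers $\mathcal B$ and $\dv\mathcal B$, except for $w\cdot\nabla\p_1B$ with $B$ high. After multiplication by $\om\rho$, this term is a sum of expressions
\[
\theta\,A_\xi(t)\,\psi(z)\,\big(c_\eta(t)+h_\eta(t,z)\big),\qquad|\theta|\le\ka_\xi|\xi_1| .
\]
Here $\psi=\rho b$ is a profile from \eqref{prof}, and $\om w=c+h$ as in \eqref{reg}, with $h$ bounded in $L^2$. For any profile in \eqref{prof} we claim that
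\begin{equation}\label{crit}
\snorm{\theta A_\xi\psi\,(c_\eta+h_\eta)}\les\ka_\eta^N\,\ka_\xi^2\norm{A_\xi}_2\big(\norm{c_\eta}_\infty+\norm{h_\eta}_\infty\big),
\end{equation}
where the left side is taken at the frequency $k$. For $h_\eta$ we use $\norm\psi_{L^\infty}\les1$. The part with $c_\eta$ is a product $\Gamma(t)\psi(z)$. If $\alpha\ne0$, then $|\xi_1|\le\ka_\eta|\alpha|$, and so $(\ka_k/|\alpha|)^{1/2}|\theta|\les\ka_\eta\ka_\xi^2$. If $\alpha=0$, then $|\xi_1|\le\ka_\eta$, and we use $\norm\psi_H\les\ka_\xi^{1/2}$. This proves \eqref{crit}, so the term is small.

\subsubsection{The term $\mathcal G$}

We have $\dv\mathcal G=\p_z(\nabla G\cdot W+G\dv W)$. So we must estimate $G_zg$ and $Gg_z$, where $g\in\{W,\dv W\}$ is regular, and where $G$ carries at most one tangential derivative and $g$ carries none.

If $G$ is high, we write
\[
\om\rho\,G_zg=(\rho G_z)(\om g),\qquad\om\rho\,Gg_z=(\rho G/\om)(\om^2g_z).
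\]
For $G^\flat$ both products are small in $L^2$, by Lemma~\ref{vel} and \eqref{reg}. For $G^\sharp$ they have the form \eqref{crit}, with $\psi=\rho\varphi'$ and $\psi=\rho\varphi/\om$.

If $G$ is low, the product $\om\rho\,G_zg=(\om G_z)(\rho g)$ is small by Lemma~\ref{vel}. For the other product we use $\om/\rho\le\min\{\om,\ka\}\le(\ka\om)^{1/2}$ and obtain
\begin{align*}
\norm{\om\rho\,Gg_z}_{L^2}&\le\ka^{1/2}\norm{\om^{1/2}G}_{L^\infty}\norm{(\rho^2g_z)^\circ}_{L^2}+\ka\norm G_{L^2}|(\rho^2g_z)_\infty|\\
&\le\big(\norm{\om^{1/2}G}_{L^\infty}+\norm G_{L^2}\big)\,\ka^{1/2}\norm{\rho^2g_z}_H .
\end{align*}
This is small as well.

\subsubsection{The term $\mathcal P$}

Since $\dv PA=0$, we have $\dv\mathcal P=\p_1(B_zV)+\nabla B_z\cdot PA$. Suppose that $B_z$ is low. Then $\om^2B_z$ is bounded in $\MM$. The terms with $V$ are at most $\ka\norm{\rho V/\om}_{L^2}\norm{\om^2B_z}_\MM$. Those with $PA$ are at most $\ka^2|A|\,\norm{\rho/\om}_H\norm{\om^2B_z}_\MM$, and $\norm{\rho/\om}_H\les1$. If $B_z$ is high, then by \eqref{prof} the terms are at most
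\[
\ka|A|\,\big(\norm{\om\rho b'}_{L^\infty}\norm{V^{\rm low}}_{L^2}+\norm{\om\rho b'}_H|PA^{\rm low}|\big)\les\ka^{3/2}|A|\,\big(\norm{V^{\rm low}}_{L^2}+|PA^{\rm low}|\big).
\]
All of these are small.

\subsubsection{The term $\mathcal D$}

Both $\mathcal D$ and $\dv\mathcal D$ are sums of terms $\Lambda g_{zz}$, $\Lambda_zg_z$ and $\Lambda_{zz}g$, with $g\in\{w,q\}$ and with at most one tangential derivative on $\Lambda$. Consider first the last two types. If $\Lambda$ is low, they are at most
\[
\norm{\om\Lambda_z}_{L^2\cap L^\infty}\norm{\rho^2g_z}_H+\norm{\om\Lambda_{zz}}_{L^2\cap L^\infty}\norm{\rho g}_H .
\]
If $\Lambda$ is high, we use $\norm{1/\rho}_{L^2}=\ka^{1/2}$ and bound them by
\[
\ka\norm{\rho^2\Lambda_z}_{L^\infty}\norm{\om g_z}_{L^2}+\ka^{3/2}\norm{\rho^2\Lambda_{zz}}_{L^\infty}\norm{\om g}_{L^\infty}.
\]
In both cases they are small, by Lemma~\ref{jac} and \eqref{reg}.

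The terms $\Lambda g_{zz}$ gain no power of $\delta$, and here we use the smallness of $\eps$. They are supported in $\{z\ge1\}$. Whichever factor is high, we put $\om\Lambda$ in $L^\infty_{t,z}$ and $\rho g_{zz}$ in $L^2_{t,z}$; when $g$ is low we use $\rho_k\le\ka_\eta\rho_\eta$. By \eqref{Leps},
\begin{equation}\label{Deps}
\Sigma\big[\norm{\om\rho\,(\Lambda w_{zz})_k}_2+\norm{\om\rho\,(\Lambda q_{zz}+\nabla\Lambda\cdot w_{zz})_k}_2\big]\les\eps\,\fa\,\fr,
\end{equation}
with a constant independent of $\eps$ and $M'$. For a difference, the right side is replaced by $\eps(\fa+\fr+\fa'+\fr')\norm{(A-A',w-w')}_X$. Adding the contributions of $n$, $\mathcal C$, $\mathcal B$, $\mathcal G$, $\mathcal P$ and $\mathcal D$ proves Lemma~\ref{NL}.\qed

\appendix
\section{Formal origin of the pressure law and of the tail}\label{app}

This appendix is only motivation, and is not used in the proofs. We refer to \cite{SSB,SS} for the full matched expansion.

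\subsection{The upper deck}

The main deck transmits the pressure unchanged, and imposes the normal velocity $-\p_1A$ at the bottom $Y=0$ of the upper deck. There the flow is a steady potential perturbation of a uniform stream. After normalization,
\[
(1-\mathrm{Ma}^2)\p_1^2p+\p_2^2p+\p_Y^2p=0,\qquad\p_1v=-\p_Yp .
\]
The decaying solution is $p_ke^{-\lambda Y}$ with $\lambda^2=(1-\mathrm{Ma}^2)\alpha^2+\beta^2$. The boundary condition gives $\lambda p_k=\alpha^2A_k$, which is \eqref{TD3} with $\sigma_k=|k|^2/\lambda$.

\subsection{The far field of the lower deck}

Let $\alpha\ne0$, and insert $w_k=c^{(1)}/z+c^{(2)}/z^2+\dots$, with $k\cdot c^{(1)}=0$, into \eqref{PR}. The right side is $O(z^{-2})$. The terms of order $1$ give $c^{(1)}=-\gamma_kA_k$. The terms of order $1/z$ give
\[
\p_tc^{(1)}+i\alpha c^{(2)}+i(k\cdot c^{(2)})e_1=0 .
\]
Taking the scalar product with $k$ shows that $k\cdot c^{(2)}=0$. Hence $c^{(2)}=\gamma_k\p_tA_k/(i\alpha)$, which is \eqref{tail}.

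\end{document}
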